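\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\tL}{\widetilde{\Lambda}}

\begin{document}
\title{Jacobian type, Hilbert squares and rational cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
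Let $F$ be the variety of lines on a rational cubic fourfold. Shen conjectured that $F$ is of Jacobian type. The work of Galkin and Shinder led to the stronger conjecture that $F$ is birational to the Hilbert square of a $K3$ surface. Starting from Gu\'er\'e's theorem on associated $K3$ surfaces, we prove both conjectures when $F$ has Picard rank at least $4$. We also prove them in Picard rank $3$, outside a sparse set of discriminants. The main step determines the least positive rank of the sheaves needed to realize a $K3$ moduli space of Picard rank at least $4$, up to birational equivalence. We show further that Jacobian type is a birational invariant of projective hyperk\"ahler manifolds, and that it does not characterize Hilbert schemes. The case of Picard rank $2$ is not settled.
\end{abstract}

\maketitle

\section{Introduction}

By Matsusaka's criterion, a Jacobian is recognized among principally polarized abelian varieties by a curve of minimal class. Shen \cite{shen} proposed a counterpart in weight two, in which hyperk\"ahler manifolds replace abelian varieties and surfaces replace curves. We work over $\C$. For a projective hyperk\"ahler manifold $F$, we write $b$ for the Beauville--Bogomolov form, $\rho(F)$ for the Picard rank and $T(F)=\NS(F)^\perp\subset\HH^2(F,\Z)$ for the transcendental lattice. We put $\Delta(F)=|\det T(F)|$.

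\begin{defn}
A morphism $f:\Sigma\to F$ from a smooth projective surface has \emph{index $e$} if
$$
(f^*\alpha\cdot f^*\beta)_\Sigma=e\,b(\alpha,\beta)\quad\text{for all }\alpha,\beta\in T(F).
$$
Following \cite{shen}, we call $F$ of \emph{Jacobian type} if it receives a morphism of index $1$. We say that $F$ has an \emph{associated $K3$ surface} if $T(F)$ is Hodge isometric to $T(S)$ for some projective $K3$ surface $S$.
\end{defn}

The model example of Jacobian type is the Hilbert scheme $S^{[n]}$. The notion was designed for the rationality problem, where it leads to the first of the following two statements.

\begin{conj}\label{conj}
Let $X\subset\mathbb{P}^5$ be a smooth rational cubic fourfold, with variety of lines $F$.

(i) (Shen \cite{shen}) $F$ is of Jacobian type.

(ii) (Galkin--Shinder \cite{gs}; see also \cite{addington,ouchi}) $F$ is birational to $S^{[2]}$ for some $K3$ surface $S$.
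\end{conj}

Shen checked (i) for Pfaffian cubics and for Hassett's rational cubics containing a plane. Galkin and Shinder deduced (ii) from a cancellation hypothesis in the Grothendieck ring of varieties, which later turned out to be false. Ouchi \cite{ouchi} checked (ii) for families of cubics known to be rational.

The rationality problem has moved a great deal since then. The very general cubic fourfold is irrational \cite{kkpy}. Building on \cite{kkpy} and \cite{openai}, Gu\'er\'e \cite{guere} proved that a rational cubic fourfold has an associated $K3$ surface. By Addington \cite{addington}, this says that $F$ is birational to \emph{some} moduli space of sheaves on a $K3$ surface. That is weaker than (ii), as Addington showed using the cubics of discriminant $74$, and it produces no surface of index $1$.

We show that this gap disappears in Picard rank at least $4$, and almost always in Picard rank $3$. For the variety of lines on $X$, the numbers $\rho(F)$ and $\Delta(F)$ are the rank and the determinant of the lattice $\HH^4(X,\Z)\cap\HH^{2,2}(X)$.

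\begin{defn}
A positive integer $\Delta$ is \emph{exceptional} if it is not a square, and every prime $p$ with $\ord_p\Delta$ odd satisfies both $p^3\mid\Delta$ and $p\not\equiv2\pmod 3$.
\end{defn}

An exceptional integer is divisible by the cube of an odd prime, and by the square of each of its prime factors. Thus only $O(\sqrt{x})$ integers up to $x$ are exceptional.

\begin{thm}\label{thm cubic}
Let $F$ be the variety of lines on a smooth cubic fourfold $X$. Assume that $\rho(F)\geq4$, or that $\rho(F)=3$ and $\Delta(F)$ is not exceptional. Then the following are equivalent.

(i) $F$ has an associated $K3$ surface.

(ii) $F$ is birational to the Hilbert square of a $K3$ surface.

(iii) $F$ receives a morphism of index $1$ from a blow-up of a $K3$ surface.

\noindent They hold if $X$ is rational. Hence both parts of Conjecture \ref{conj} are true for $X$.
\end{thm}

Some condition on $\Delta(F)$ is needed for the equivalence; see Proposition \ref{prop 13}.

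Theorem \ref{thm cubic} comes from a statement valid in all dimensions. A projective manifold $F$ of $K3^{[n]}$-type has a birational invariant $t(F)$, which is a positive divisor of $2n-2$; see Definition \ref{defn t}. If $F$ is a moduli space of sheaves of rank $r$ on a $K3$ surface, then $t(F)$ divides $r$. In large Picard rank this is the only obstruction to lowering the rank.

\begin{thm}\label{thm rank}
Let $F$ be a projective manifold of $K3^{[n]}$-type, $n\geq2$, with an associated $K3$ surface and with $\rho(F)\geq4$. Then $F$ is birational to a moduli space of $\mu$-stable sheaves of rank $t(F)$ on a $K3$ surface. Moreover:

(i) $F$ is birational to a Hilbert scheme of points on a $K3$ surface if and only if $t(F)=1$.

(ii) $F$ is of Jacobian type if $n=2$, or if $t(F)\neq2n-2$.
\end{thm}

Prieto-Monta\~nez \cite{prieto} realizes manifolds of $K3^{[n]}$-type with $\rho\geq4$ as moduli spaces of twisted sheaves. In Theorem \ref{thm rank} the sheaves are untwisted and their rank is prescribed. This turns the problem into one about integral points on an affine quadric, which we treat by the classical method of Eichler and Kneser.

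The next two results concern points left open in \cite{shen}. The first confirms an expectation stated there, for every deformation type. The second gives a negative answer to the question whether Jacobian type characterizes Hilbert schemes.

\begin{thm}\label{thm birational}
Let $F$ and $F'$ be birational projective hyperk\"ahler manifolds. If $\Sigma\to F$ is a morphism of index $e$, then some blow-up of $\Sigma$ admits a morphism of index $e$ to $F'$. In particular, $F$ is of Jacobian type if and only if $F'$ is.
\end{thm}

\begin{prop}\label{prop converse}
For every $n\geq2$ there are manifolds of $K3^{[n]}$-type which are of Jacobian type but are not birational to any Hilbert scheme of points on a $K3$ surface.
\end{prop}

Section 2 proves Theorem \ref{thm birational}. Section 3 constructs surfaces of index $1$ in moduli spaces of sheaves of small rank. Section 4 contains the arithmetic and the proof of Theorem \ref{thm rank}. Cubic fourfolds are treated in Section 5, which is the only place where Gu\'er\'e's theorem is used.

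We close with what is not proved here. We do not obtain Conjecture \ref{conj} in full. Two cases remain: Picard rank $3$ with exceptional discriminant, and Picard rank $2$ for the discriminants that lie between Addington's two conditions, the first being $74$. Remark \ref{rmk rank two} settles part (i) for some of the latter. The preprint \cite{openai} asserts that the very general cubic of any sufficiently large admissible discriminant is irrational, with an ineffective bound. That would make the conjecture vacuous for those cubics. We also leave open Shen's question on surfaces of odd index for the very general cubic fourfold.

\section{Birational invariance}

A surface in $F$ may lie in the indeterminacy locus of a birational map $F\dashrightarrow F'$, so it cannot simply be pushed forward. We move it into a nearby fiber and specialize it back. The tool is Huybrechts' theorem on birational hyperk\"ahler manifolds \cite{huybrechts}, in the algebraic form given by Rie\ss.

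\begin{thm}[{\cite[Proposition 2.1]{riess}}]\label{thm riess}
Let $F$ and $F'$ be birational projective hyperk\"ahler manifolds. There are smooth proper families of algebraic spaces $\mathcal F\to B$ and $\mathcal F'\to B$ over a smooth pointed curve $(B,0)$, with $\mathcal F_0=F$ and $\mathcal F'_0=F'$, which are isomorphic over $B\setminus\{0\}$.
\end{thm}

We shall use repeatedly that $T(F)_\Q$ is the smallest rational subspace of $\HH^2(F,\Q)$ whose complexification contains $\HH^{2,0}(F)$. Thus a rational linear map which kills $\HH^{2,0}(F)$ also kills $T(F)$.

\begin{proof}[Proof of Theorem \ref{thm birational}]
Take families as in Theorem \ref{thm riess}. The fibers near $0$ are hyperk\"ahler. After shrinking $B$, there are therefore relative $2$-forms $\sigma$ on $\mathcal F$ and $\sigma'$ on $\mathcal F'$ which span $\HH^{2,0}$ on each fiber. Away from $0$ we have $\sigma'=c\sigma$ for a function $c$ on $B\setminus\{0\}$. Let $2n=\dim F$. The fiber integrals of $(\sigma\bar\sigma)^n$ and $(\sigma'\bar\sigma')^n$ are continuous and nonzero at $0$. So $c$ is a unit at $0$, and we may assume $c=1$.

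Parallel transport through a nearby fiber gives an isometry
$$
\varphi:\HH^2(F,\Z)\to\HH^2(F',\Z).
$$
By continuity $\varphi[\sigma_0]=[\sigma'_0]$. Hence $\varphi$ is a Hodge isometry and maps $T(F)$ onto $T(F')$.

Let $f:\Sigma\to F$ be a morphism from a smooth projective surface. We construct, after blowing up $\Sigma$, a morphism $f':\Sigma\to F'$ with $f'^*\varphi=f^*$ on $T(F)$. This suffices, and we may take $\Sigma$ connected. Put $K=\C(\Sigma)$ and $R=K[[z]]$, where $z$ is a local parameter of $B$ at $0$. Since $\mathcal F\to B$ is smooth and $R$ is henselian, the $K$-point of $F$ given by $f$ lifts to a $B$-morphism $g:\Spec R\to\mathcal F$. Its generic point is a $K((z))$-point of $\mathcal F'$. By properness it extends to $g':\Spec R\to\mathcal F'$. The closed point of $g'$ is a rational map $f':\Sigma\dashrightarrow F'$, which becomes a morphism on a blow-up of $\Sigma$.

Let $\partial_1,\partial_2$ be $\C$-derivations of $K$. They act on $R$ coefficientwise and kill $\calO_{B,0}$. The elements $(g^*\sigma)(\partial_1,\partial_2)$ and $(g'^*\sigma')(\partial_1,\partial_2)$ of $R$ agree in $K((z))$, so they are equal. Setting $z=0$ gives $f^*\sigma_0=f'^*\sigma'_0$. Thus $f^*-f'^*\varphi$ kills $\HH^{2,0}(F)$, and so it vanishes on $T(F)_\Q$.
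\end{proof}

\section{Moduli spaces of sheaves of small rank}

\subsection{The Markman--Mukai lattice}
Let $S$ be a projective $K3$ surface. Its Mukai lattice $\widetilde\HH(S,\Z)=\HH^0\oplus\HH^2\oplus\HH^4$ carries the pairing
$$
\big((r,D,s),(r',D',s')\big)=D\cdot D'-rs'-r's.
$$
Let $v=(r,D,s)$ be primitive and algebraic, with $r>0$ and $v^2\geq-2$, and let $H$ be a generic polarization. Then the moduli space $M_H(v)$ of stable sheaves is nonempty. If $v^2=2n-2\geq2$, it is projective of $K3^{[n]}$-type, and Mukai's homomorphism
$$
\theta:v^\perp\to\HH^2(M_H(v),\Z)
$$
is a Hodge isometry. See \cite[Theorem 8.1]{yoshioka} and \cite[Chapter 10]{k3book}.

\begin{thm}[Markman {\cite[\S9]{markman}}; see also \cite{addington}]\label{thm markman}
Let $F$ be of $K3^{[n]}$-type, $n\geq2$. There is a primitive extension of lattices and Hodge structures $\HH^2(F,\Z)\subset\tL(F)$, canonical up to isomorphism, with the following properties.

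(i) $\tL(F)$ is even and unimodular of signature $(4,20)$. The orthogonal complement of $\HH^2(F,\Z)$ is generated by a class $v$ of type $(1,1)$ with $v^2=2n-2$.

(ii) For $F=M_H(v)$ the extension is $v^\perp\subset\widetilde\HH(S,\Z)$.

(iii) $F$ and $F'$ are birational if and only if some Hodge isometry $\tL(F)\to\tL(F')$ maps $\HH^2(F,\Z)$ onto $\HH^2(F',\Z)$.
\end{thm}

\begin{defn}\label{defn t}
For $F$ projective, let $N(F)=T(F)^\perp\subset\tL(F)$. This lattice has signature $(2,\rho(F)-1)$ and determinant $\pm\Delta(F)$. We define $t(F)>0$ by
$$
(v,N(F))=t(F)\Z.
$$
A vector $u$ of an even lattice $N$ over $\Z$ or $\Z_p$ is \emph{standard} if $u^2=0$ and $(u,x)=1$ for some $x\in N$.
\end{defn}

The integer $t(F)$ divides $v^2=2n-2$ and is a birational invariant. For $F=M_H(r,D,s)$, the vector $u=(0,0,-1)$ is standard and $(u,v)=r$. So $t(F)$ divides $r$, and $t(S^{[n]})=1$. Conversely, standard vectors produce moduli spaces, by the argument of \cite{addington}.

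\begin{lem}\label{lem standard}
Suppose that $u\in N(F)$ is standard and $r=(u,v)>0$. Then $F$ is birational to a moduli space $M_H(r,D,s)$ on a projective $K3$ surface, for any generic $H$. If $r=t(F)$, then no prime factor of $r$ divides $D$.
\end{lem}

\begin{proof}
Take $x\in N(F)$ with $(u,x)=1$ and put $u'=x-\frac12x^2u$. Then $u$ and $u'$ span a hyperbolic plane of type $(1,1)$. Its orthogonal complement in $\tL(F)$ is even and unimodular of signature $(3,19)$. By the surjectivity of the period map, it is Hodge isometric to $\HH^2(S,\Z)$ for a $K3$ surface $S$. This surface is projective, because $\NS(S)$ has signature $(1,\rho(F)-2)$.

Sending $u$ to $(0,0,-1)$ and $u'$ to $(1,0,0)$ gives a Hodge isometry $\tL(F)\cong\widetilde\HH(S,\Z)$ under which $v=(r,D,s)$. Theorem \ref{thm markman} gives the first claim. If $r=t(F)$, then $r$ divides $s=-(u',v)$. The second claim follows since $v$ is primitive.
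\end{proof}

\subsection{Surfaces of index one}
In $S^{[n]}$ one gets a surface of index $1$ by fixing all points but one \cite{shen}. The same elementary modification works in any rank up to $n$.

\begin{prop}\label{prop surface}
Let $v=(r,D,s)$ be algebraic, with $v^2=2n-2\geq2$ and $1\leq r\leq n$. Assume that no prime factor of $r$ divides $D$. Then for generic $H$ the sheaves in $M=M_H(v)$ are $\mu$-stable, and some blow-up of $S$ admits a morphism of index $1$ to $M$.
\end{prop}

\begin{proof}
The vector $w=(r,D,s+1)$ is primitive, and $w^2=2n-2-2r\geq-2$. Take $H$ generic for both $v$ and $w$. Suppose that a semistable sheaf with one of these Mukai vectors has a subsheaf of the same slope, with rank $0<r'<r$ and first Chern class $D'$. Since $H$ lies on no wall, $rD'=r'D$; see \cite[Theorem 4.C.3]{hl}. Then $r/\gcd(r,r')$ divides $D$, which is excluded. So all these sheaves are $\mu$-stable.

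Fix $G\in M_H(w)$. Choose a dense open set $U\subset S$ and a surjection $G|_U\to\calO_U$. Let $\Gamma\subset U\times S$ be the graph of the inclusion, and put
$$
\mathcal E=\ker(p_2^*G\to\calO_\Gamma).
$$
This sheaf is flat over $U$. Each fiber is a subsheaf of colength one in $G$, so it is $\mu$-stable with Mukai vector $v$. We obtain a morphism $U\to M$. It extends to a morphism $f:\Sigma\to M$, where $\pi:\Sigma\to S$ is a sequence of blow-ups centered outside $U$.

Let $a\in T(S)\subset v^\perp$. Recall that $\theta$ is defined by the Chern character of a quasi-universal family, divided by its similitude. The pull-back of such a family to $U\times S$ is $\mathcal E\otimes p_1^*W$ for a vector bundle $W$ on $U$. The contribution of $c_1(W)$ to $f^*\theta(a)$ is a multiple of $D\cdot a=0$. Since $\ch_2(\mathcal E)=p_2^*\ch_2(G)-[\Gamma]$, we get
$$
f^*\theta(a)|_U=\pm p_{1*}\big(\ch_2(\mathcal E)\cdot p_2^*a\big)=\varepsilon\,a|_U
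$$
in $\HH^2(U,\Q)$, with a sign $\varepsilon$ independent of $a$.

The kernel of $\HH^2(\Sigma,\Q)\to\HH^2(U,\Q)$ is spanned by classes of curves. So the morphism of Hodge structures $f^*\theta-\varepsilon\pi^*$ on $T(S)_\Q$ has image of type $(1,1)$. It therefore kills $\HH^{2,0}(S)$ and vanishes. As $\theta$ maps $T(S)$ isometrically onto $T(M)$, the morphism $f$ has index $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop converse}]
Let $\NS(S)=\Z H$ with $H^2=2n-2$, and let $M=M_H(2,H,0)$. By Proposition \ref{prop surface}, $M$ is of Jacobian type. The vector $(2,H,0)$ pairs evenly with every algebraic class, so $t(M)=2$. Hence $M$ is not birational to a Hilbert scheme.
\end{proof}

\section{Standard vectors and Picard rank}

In this section $F$ is projective of $K3^{[n]}$-type and has an associated $K3$ surface. We write $N$, $t$, $\rho$, $\Delta$ for its invariants and assume $\rho\geq3$. A subscript $p$ denotes $p$-adic completion. Our aim is to find a standard vector $u\in N$ with $(u,v)=t$.

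\subsection{The local problem}
Let $Y$ be the affine variety over $\Q$ defined in $N_\Q$ by
$$
u^2=0,\qquad (u,v)=t.
$$
Let $\Omega_p\subset Y(\Q_p)$ be the set of points which are standard vectors of $N_p$. It is open in $Y(\Q_p)$.

\begin{lem}\label{lem local}
Every $\Omega_p$ is nonempty, and $Y(\Q)$ is nonempty. Each point of $Y(\Q)$ lies in $\Omega_p$ for almost all $p$.
\end{lem}

\begin{proof}
Let $T(F)\cong T(S)$. The lattices $N$ and $\HH^0(S,\Z)\oplus\NS(S)\oplus\HH^4(S,\Z)$ are orthogonal complements of this lattice in even unimodular lattices of signature $(4,20)$. They have the same signature and discriminant form, so they lie in the same genus \cite[Corollary 1.9.4]{nikulin}. Hence
$$
N_p=(\Z_pe_1\oplus\Z_pe_2)\perp P,\qquad e_1^2=e_2^2=0,\quad(e_1,e_2)=1,
$$
for an even $\Z_p$-lattice $P$. The standard vectors $e_2$ and $e_1+x-\frac12x^2e_2$, for $x\in P$, generate $N_p$. So for one of them the pairing with $v$ generates the ideal $(v,N_p)=t\Z_p$. Multiplying that vector by a unit gives a point of $\Omega_p$.

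Let $V=\NS(F)_\Q$, the orthogonal complement of $v$ in $N_\Q$. Writing $u=(t/v^2)v+y$ identifies $Y$ with the quadric
\begin{equation}\label{eq quadric}
\{y\in V:\ y^2=-t^2/v^2\}.
\end{equation}
It has points over each $\Q_p$. It has real points because $V$ has signature $(1,\rho-1)$. By the Hasse--Minkowski theorem it has a rational point.

Finally, $u\in Y(\Q)$ lies in $\Omega_p$ as soon as $u\in N_p$ and $p\nmid t$.
\end{proof}

\subsection{The global problem}
We let $\SO(V)$ act on $N_\Q$ by fixing $v$. It then acts on $Y$. We write $R_x$ for the reflection in a vector $x$, and $\sn$ for the spinor norm, so that $\sn(R_xR_y)=x^2y^2$ modulo squares. The kernel of $\sn$ in $\SO$ is denoted $\mathrm O'$. The Hilbert symbol is denoted $(\ ,\ )_p$.

We need three classical facts \cite[91:6, 101:8, 104:4]{omeara}. The last two use that $V$ is indefinite of dimension at least $3$.
\begin{itemize}
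\item[(a)] If $W$ is a nondegenerate quadratic space over $\Q_p$ of dimension at least $3$, then $\sn:\SO(W)\to\Q_p^*/\Q_p^{*2}$ is surjective.
\item[(b)] The map $\sn:\SO(V)\to\Q^*/\Q^{*2}$ is surjective.
\item[(c)] (Strong approximation.) Let $g_p\in\mathrm O'(V_p)$ be given for $p$ in a finite set $I$. There is $g\in\mathrm O'(V)$ which is arbitrarily close to $g_p$ for $p\in I$ and preserves $\NS(F)_p$ for $p\notin I$.
\end{itemize}

The extra hypothesis for $\rho=3$ below rules out a spinor exception in the sense of Kneser \cite{kneser}. Such an exception can also be viewed as an integral Brauer--Manin obstruction \cite{ctx}.

\begin{prop}\label{prop global}
There is a standard vector $u\in N$ with $(u,v)=t$ in each of the following cases.

(i) $\rho\geq4$.

(ii) $\rho=3$ and $\Delta$ is a square.

(iii) $\rho=3$, and for some prime $\ell$ there is $\phi\in\SO(V_\ell)$ preserving $N_\ell$ with $(\sn\phi,\Delta)_\ell=-1$.
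\end{prop}

\begin{proof}
Call $u_0\in Y(\Q)$ \emph{good} if for every $p$ the orbit $\mathrm O'(V_p)u_0$ meets $\Omega_p$.

\textbf{Claim}: It is enough to find a good point.

Let $u_0$ be good. Let $I$ be the finite set of primes such that $p\mid v^2$ or $u_0\notin\Omega_p$. For $p\in I$ choose $g_p\in\mathrm O'(V_p)$ with $g_pu_0\in\Omega_p$. Take $g$ as in (c). Since $\Omega_p$ is open, we may assume $gu_0\in\Omega_p$ for $p\in I$. For $p\notin I$ we have $N_p=\Z_pv\oplus\NS(F)_p$, so $g$ preserves $N_p$ and $\Omega_p$. Hence $u=gu_0$ lies in $\Omega_p$ for all $p$. This means that $u\in N$ and $(u,N)=\Z$, which proves the claim.

Now fix any $u_0\in Y(\Q)$, and let $W\subset V$ be the orthogonal complement in $N_\Q$ of the hyperbolic plane $\Q u_0+\Q v$. It has dimension $\rho-1$, and its orthogonal group fixes $u_0$. By Witt's theorem applied to \eqref{eq quadric}, the orthogonal group of $V_p$ is transitive on $Y(\Q_p)$. Composing with a reflection of $W_p$ shows that $\SO(V_p)$ is transitive too. By Lemma \ref{lem local}, we can choose
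$$
g_p\in\SO(V_p)\quad\text{with}\quad g_pu_0\in\Omega_p,
$$
and with $g_p=1$ for almost all $p$.

\textit{Case 1}: $\rho\geq4$. By (a), we may multiply $g_p$ on the right by an element of $\SO(W_p)$ with the same spinor norm. Thus $u_0$ is good.

\textit{Case 2}: $\rho=3$. The lattice $N$ has signature $(2,2)$ and determinant $\Delta$. So $W$ is a binary space of determinant $-\Delta$, similar to the norm form $x^2-\Delta y^2$. Every element of $\SO(W_p)$ is a product of two reflections, and therefore
\begin{equation}\label{eq binary}
\sn\SO(W_p)=\{c\in\Q_p^*/\Q_p^{*2}:\ (c,\Delta)_p=1\}.
\end{equation}
This description holds for the stabilizer of every point of $Y(\Q)$.

Put $\varepsilon_p=(\sn g_p,\Delta)_p$. We may assume that $\prod_p\varepsilon_p=1$. Under (ii) this is automatic. Under (iii), replacing $g_\ell$ by $\phi g_\ell$ changes the sign of the product and keeps $g_\ell u_0$ in $\Omega_\ell$.

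By \cite[Chapter III, Theorem 4]{serre}, applied with $\varepsilon_\infty=1$, there is $c\in\Q^*$ such that $(c,\Delta)_p=\varepsilon_p$ for all $p$. By (b), there is $\gamma\in\SO(V)$ with $\sn\gamma=c$. Put $u_1=\gamma u_0$. For every $p$ we have
$$
g_p\gamma^{-1}u_1\in\Omega_p,\qquad\big(\sn(g_p\gamma^{-1}),\Delta\big)_p=1.
$$
By \eqref{eq binary}, the spinor norm of $g_p\gamma^{-1}$ can be cancelled by an element of the stabilizer of $u_1$. Thus $u_1$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rank}]
By Proposition \ref{prop global}(i) and Lemma \ref{lem standard}, $F$ is birational to $M_H(t,D,s)$, where $H$ is generic and no prime factor of $t$ divides $D$. Its sheaves are $\mu$-stable by the wall argument in the proof of Proposition \ref{prop surface}, which does not use the bound $r\leq n$.

If $t=1$, this moduli space is a Hilbert scheme of points. The converse in (i) was noted after Definition \ref{defn t}.

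Since $t$ divides $2n-2$, the hypothesis of (ii) gives $t\leq n$. Now apply Proposition \ref{prop surface} and Theorem \ref{thm birational}.
\end{proof}

\section{Rational cubic fourfolds}

Let $X$ be a smooth cubic fourfold and $F$ its variety of lines. By Beauville--Donagi \cite{bd}, $F$ is of $K3^{[2]}$-type. Its Pl\"ucker class $g$ satisfies $g^2=6$ and $b(g,\HH^2(F,\Z))=2\Z$. The Abel--Jacobi map identifies the primitive cohomology of $X$ with $g^\perp\subset\HH^2(F,\Z)$, up to a Tate twist and the sign of the form. In the same way it identifies the transcendental lattice $T(X)\subset\HH^4(X,\Z)$ with $T(F)$.

\subsection{Proof of the main theorem}
Rationality enters through the following result. We use it as a statement about transcendental lattices, the form in which it is recorded in \cite[Proposition 3.13]{singh}.

\begin{thm}[Gu\'er\'e \cite{guere}]\label{thm guere}
If $X$ is rational, there are a projective $K3$ surface $S$ and an integral Hodge isometry $T(X)\cong T(S)(-1)$. Equivalently, $F$ has an associated $K3$ surface.
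\end{thm}

\begin{lem}\label{lem t}
We have $t(F)=1$, and the map $\HH^2(F,\Z)\to T(F)^\vee$ induced by $b$ is surjective.
\end{lem}

\begin{proof}
The discriminant groups of $\HH^2(F,\Z)$ and $\Z v$ have order $2$, with generators $g/2$ and $v/2$. Since $\tL(F)$ is unimodular, it contains $\lambda=(g+v)/2$. This class lies in $N(F)$ and $(\lambda,v)=1$, so $t(F)=1$.

It follows that $\tL(F)=\HH^2(F,\Z)+\Z\lambda$. The unimodular lattice $\tL(F)$ surjects onto $T(F)^\vee$, and $\lambda$ maps to zero. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cubic}]
(i)$\Rightarrow$(ii). By Lemmas \ref{lem standard} and \ref{lem t}, it is enough to check one of the hypotheses of Proposition \ref{prop global}. We may assume that $\rho=3$ and that $\Delta$ is not a square. As $\Delta$ is not exceptional, there is a prime $\ell$ with $\ord_\ell\Delta$ odd which falls under one of two cases.

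\textit{Case 1}: $\ell\equiv2\pmod3$, including $\ell=2$. Take $u\in\Omega_\ell$ and put $\delta=v-2u$. Then $\delta\in\NS(F)_\ell$ and $\delta^2=-2$. The reflections
$$
R_\delta(x)=x+(x,\delta)\delta,\qquad R_g(x)=x-\tfrac13(x,g)g
$$
preserve $N_\ell$ and fix $v$. Their product $\phi$ has spinor norm $-3$. The extension $\Q_\ell(\sqrt{-3})/\Q_\ell$ is unramified of degree $2$, so
$$
(\sn\phi,\Delta)_\ell=(-1)^{\ord_\ell\Delta}=-1.
$$

\textit{Case 2}: $\ell$ is odd and $\ord_\ell\Delta=1$. Then $N_\ell=\Z_\ell v\oplus\NS(F)_\ell$, and the ternary lattice $\NS(F)_\ell$ has a unimodular binary summand. Such a summand represents every unit of $\Z_\ell$. Choose $x,y$ in it such that $x^2y^2$ is a nonsquare unit. Then $\phi=R_xR_y$ preserves $N_\ell$, and $(\sn\phi,\Delta)_\ell=-1$.

In both cases Proposition \ref{prop global}(iii) applies.

(ii)$\Rightarrow$(iii). This follows from Proposition \ref{prop surface} with $r=1$ and Theorem \ref{thm birational}.

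(iii)$\Rightarrow$(i). Let $f:\Sigma\to F$ have index $1$, where $\Sigma$ is a blow-up of a $K3$ surface $S$. Then $f^*$ embeds $T(F)$ isometrically in $T(\Sigma)=T(S)$. The image has finite index, because $T(S)_\Q$ is a simple Hodge structure. Given $y\in T(S)$, write $y=f^*x$ with $x\in T(F)_\Q$. We claim that
$$
b(x,a)=(y\cdot f^*a)_\Sigma\quad\text{for all }a\in\HH^2(F,\Q).
$$
On $T(F)_\Q$ this is the index condition, and on $\NS(F)_\Q$ both sides vanish. So $x$ pairs integrally with $\HH^2(F,\Z)$. By Lemma \ref{lem t} it pairs integrally with $T(F)^\vee$, that is, $x\in T(F)$. Hence $T(F)\cong T(S)$.

Finally, if $X$ is rational, then (i) holds by Theorem \ref{thm guere}.
\end{proof}

\subsection{The remaining cases}
The next example shows that, for exceptional discriminants, Conjecture \ref{conj}(ii) cannot be deduced from the existence of an associated $K3$ surface. It also shows that the bound $\rho\geq4$ in Theorem \ref{thm rank} is sharp.

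\begin{prop}\label{prop 13}
There is a smooth cubic fourfold with $\rho(F)=3$ and $\Delta(F)=13^3$ such that $F$ has an associated $K3$ surface and is of Jacobian type, but is not birational to the Hilbert square of a $K3$ surface.
\end{prop}

\begin{proof}
Let $\omega=(1+\sqrt{13})/2$. Give $\Z[\omega]$ the form $\xi\cdot\eta=13\Tr(\xi\bar\eta)$, where the bar is Galois conjugation. This lattice is even, of signature $(1,1)$ and determinant $-13^3$. It is therefore $\NS(S)$ for some projective $K3$ surface $S$ \cite[Chapter 14]{k3book}. Put
$$
v=(2,1,6),\qquad v'=(5,\omega,-8),
$$
where the middle entries lie in $\Z[\omega]$. Then $v^2=v'^2=2$ and $(v,v')=-1$. For generic $H$, the fourfold $M=M_H(v)$ is of Jacobian type by Proposition \ref{prop surface}.

We first show that $M$ is birational to a variety of lines. The class $g=v+2v'$ lies in $v^\perp=\HH^2(M,\Z)$, has square $6$ and pairs evenly with $v^\perp$. By Eichler's criterion such classes form a single orbit. So $g^\perp\subset\HH^2(M,\Z)$ is, up to sign, the primitive lattice of a cubic fourfold.

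The form on $N(M)/13N(M)$ has rank $2$ and is nondegenerate on the span of $v$ and $v'$. Hence every algebraic class orthogonal to $v$ and $v'$ has square divisible by $13$. In particular $g^\perp$ contains no algebraic class of square $-2$ or $-6$. By the description of the image of the period map \cite{laza,looijenga}, $g^\perp$ is the primitive Hodge structure of the variety of lines $F$ of a smooth cubic. The gluing group between $g^\perp$ and $\Z g$ has order $3$. So the identification extends to a Hodge isometry $\HH^2(F,\Z)\cong\HH^2(M,\Z)$, sending the Pl\"ucker class to $\pm g$. It extends further to $\tL$, since the discriminant group has order $2$. By Theorem \ref{thm markman}, $F$ is birational to $M$. By Theorem \ref{thm birational}, it is of Jacobian type.

Suppose that $M$ is birational to a Hilbert square. Then there is $u=(r,\xi,s)\in N(M)$ with $u^2=0$ and $(u,v)=1$. Explicitly,
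\begin{equation}\label{eq 13}
rs=13\Nm(\xi),\qquad 13\Tr(\xi)-6r-2s=1.
\end{equation}
Exactly one of $r,s$ is prime to $13$; call it $m$, and call the other $m'$. Let $p$ be a prime factor of $m$ which is inert in $\Q(\sqrt{13})$. Then $p$ divides $\Nm(\xi)$, so it divides $\xi$. As $u$ is primitive, $p\nmid m'$, and so $\ord_pm=\ord_p\Nm(\xi)$ is even. The split primes are squares modulo $13$, and so is $-1$. Hence $m$ is a square modulo $13$.

The second equation in \eqref{eq 13} gives $-6m\equiv1$ or $-2m\equiv1\pmod{13}$. Neither $-6$ nor $-2$ is a square modulo $13$, so this is a contradiction.
\end{proof}

\begin{rmk}\label{rmk rank two}
Here is a criterion which is valid in every Picard rank. Let $F$ be projective of $K3^{[2]}$-type with $4\nmid\Delta(F)$. If $\NS(F)$ contains a class $w$ with $w^2=-2$, then $F$ is of Jacobian type.

Indeed, $u=v+w$ is isotropic and $(u,v)=2$. If $u$ is divisible by $2$, then $u/2$ is standard and $(u/2,v)=1$. Otherwise $u$ is primitive. It is then standard, since $(u,N(F))=2\Z$ would force $4\mid\det N(F)$. In this second case Lemma \ref{lem standard} gives $v=(2,D,s)$, and the equation $D^2-4s=2$ shows that $D$ is not divisible by $2$. In both cases Proposition \ref{prop surface} and Theorem \ref{thm birational} apply.

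For example, a cubic fourfold with $\rho(F)=2$ and $\Delta(F)=78$ has $\NS(F)=\langle6\rangle\oplus\langle-26\rangle$, and $6\cdot2^2-26=-2$. So Conjecture \ref{conj}(i) holds for it, although $78$ fails the criterion of \cite{addington} for $F$ to be birational to a Hilbert square.
\end{rmk}

\end{document}
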